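# A short proof that the $n$-fusible numbers have order type $\varphi_{n-1}(0)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov, Nivasch and Pakhomov proved that the reals generated from $0$ by $(x_1+\dots+x_n+1)/n$ have order type $\varphi_{n-1}(0)$, and that so does the subset computed by their recursion $M_n$. We give a short self-contained proof in which each bound is a finite induction along the Veblen hierarchy. It uses neither Kruskal's theorem nor Higman's lemma. The argument also gives their upper bound for arbitrary monotone affine functions. For general finite starting sets that bound needs a small correction, which we supply.

## 1. Results

Fix $n\ge2$. A function $\mathbb R^m\to\mathbb R$ is *monotone* if it is nondecreasing in each variable. Let $G$ be a finite set of monotone functions and $P$ a finite set of reals. Write $\mathcal F(G,P)$ for the least set $F\supseteq P$ that contains $v$ whenever
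$$v=g(x_1,\dots,x_m),\qquad g\in G,\quad x_1,\dots,x_m\in F,\quad v>\max_i x_i .$$
We call such an equation a *fusion*, with *value* $v$ and *arguments* $x_i$. Put
$$g_m=\frac{x_1+\dots+x_m+1}{m},\qquad \mathcal F_n=\mathcal F(\{g_n\},\{0\}),\qquad \mathcal F_{\le n}=\mathcal F(\{g_1,\dots,g_n\},\{0\}).$$

The recursive algorithm $M_n$ returns $-x$ on input $x<0$. On input $x\ge0$ it computes
$$t_0(x)=1,\qquad t_i(x)=M_n\bigl(x-t_{i-1}(x)\bigr)\quad(1\le i\le n)$$
and returns $t_n(x)/n$. Let $\mathcal F_n'=\{x+M_n(x):x\in\mathbb R\}$.

As usual, $\varphi_0(\alpha)=\omega^\alpha$, and $\varphi_{k+1}$ enumerates the fixed points of $\varphi_k$. We write $\operatorname{ot}$ for order type.

**Theorem 1.** *The algorithm $M_n$ terminates on every real input. We have $\mathcal F'_n\subseteq\mathcal F_n\subseteq\mathcal F_{\le n}$, and all three sets are well ordered of type $\varphi_{n-1}(0)$.*

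**Theorem 2.** *Let $g=a_0+a_1x_1+\dots+a_nx_n$ with $a_1,\dots,a_n\ge0$, and put $\sigma=a_1+\dots+a_n$. Let $P$ be finite. Then $F=\mathcal F(\{g\},P)$ is well ordered, and one of the following holds.*

- *(i) $\operatorname{ot}F\le\varphi_{n-1}(0)$.*
- *(ii) $\sigma<1$, the point $c=a_0/(1-\sigma)$ satisfies $\min P<c\le\max P$, the set $F\cap(-\infty,c)$ has type $\varphi_{n-1}(0)$, and $F\cap[c,\infty)\subseteq P$.*

*In particular, $\operatorname{ot}(F\setminus P)\le\varphi_{n-1}(0)$ always, and (i) holds if $|P|=1$ or $\sigma\ge1$.*

### Previous work

Erickson introduced $\mathcal F_2$ and $M_2$. Xu [6] proved that $\mathcal F_2$ is well ordered of type at least $\varepsilon_0$, and Erickson, Nivasch and Xu [4] proved equality. Friedman observed that Kruskal's theorem makes every $\mathcal F(G,P)$ well ordered (see [1]).

Theorem 1 and the affine upper bound are the main result of Bufetov, Nivasch and Pakhomov [1, Theorems 1.1 and 1.2; §8 for $\mathcal F_{\le n}$]. I know of no other proof for general $n$. Nivasch and Shiboli [5] later proved termination and Veblen-type upper bounds for a wider class of recursions. The separate results of [1] on nonlinear examples and on decidability are not treated here.

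### What is new

**The upper bound.** The proof in [1, §5] introduces auxiliary sets generated by infinite families of functions. It uses Kruskal's theorem, Schmidt's ordinal bound for Higman's lemma, and a transfinite induction nested inside an induction on arity. We replace this by one observation: near a point whose position in $F$ is a value of $\varphi_k$, with $k\ge1$, there are fusions with $k+1$ arguments close to that point (Proposition 6).

**The lower bound.** The proof in [1, §6] takes eleven statements and ends with a nested transfinite induction on local order types. Ours takes three. A comparison of recursion depths gives all the inequalities needed about $M_n$. Connectedness of an interval gives the first Veblen level, and each further level follows directly from self-similarity.

**A correction.** Theorem 1.2 of [1] asserts (i) for every finite $P$, but its proof treats $P=\{0\}$. The general assertion is false. For example, $g=(x+y+1)/3$ and $P=\{0,1\}$ give order type $\varepsilon_0+1$. Section 5 shows that (ii) occurs for every $n$. It also recovers the more general bound for "tame" functions proved in [1].

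We keep four ideas from [1]: the infimum arguments for well-ordering and termination, the affine behaviour of the $t_i$, the rescaling in Lemma 8, and the use of fixed points of functions obtained by identifying variables.

## 2. Standard preliminaries

Let $V_k$ be the range of $\varphi_k$. The classes $V_0\supseteq V_1\supseteq\cdots$ are closed under suprema of nonempty sets. Let $\oplus$ and $\otimes$ be the natural sum and product. We use the following textbook facts.

- **(O1)** An ordinal $\lambda>0$ lies in $V_0$ if and only if all its nonempty final segments have type $\lambda$.
- **(O2)** A limit ordinal $\lambda$ lies in $V_{k+1}$ if and only if $V_k\cap\lambda$ has type $\lambda$.
- **(O3)** The ordinals below $\omega^\alpha$ are closed under $\oplus$. Those below $\omega^{\omega^\alpha}$ are also closed under $\otimes$.

The next two lemmas are known. We include proofs for completeness.

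**Lemma 3** (see [2, 3]). *Let $A_1,\dots,A_m\subseteq\mathbb R$ be well ordered of types $\alpha_1,\dots,\alpha_m$, and let $f:\mathbb R^m\to\mathbb R$ be monotone. Then $\bigcup_iA_i$ and $f(A_1\times\dots\times A_m)$ are well ordered, of types at most $\bigoplus_i\alpha_i$ and $\bigotimes_i\alpha_i$ respectively.*

*Proof.* The map $x\mapsto\bigoplus_i\operatorname{ot}(A_i\cap(-\infty,x))$ embeds the union into $\bigoplus_i\alpha_i$.

For the image, induct on $\bigoplus_i\alpha_i$. We may assume that no $A_i$ is empty. If some $\alpha_i\notin V_0$, cut $A_i$ after the first term of the Cantor normal form of $\alpha_i$. The two pieces have smaller types with natural sum $\alpha_i$, so induction, the union bound and distributivity finish this case.

Otherwise $\pi=\bigotimes_i\alpha_i\in V_0$. If $f(x)<f(y)$, then $x_i<y_i$ for some $i$. By induction, the values below any given value $f(y)$ are therefore covered by $m$ well-ordered sets of type less than $\pi$. By (O3) they form a set of type less than $\pi$. So the image is well ordered of type at most $\pi$. ∎

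**Lemma 4** (Friedman; see [1, Proposition 2.1]). *The set $F=\mathcal F(G,P)$ is well ordered.*

*Proof.* Suppose not, and let $s$ be the infimum of those $x$ for which $F\cap(-\infty,x]$ is not well ordered. It is finite because $\min F=\min P$. The set $W=F\cap(-\infty,s]$ is well ordered, since a descending sequence in it would have its second term below $s$.

Let $Q$ consist of $P$ and all values of functions in $G$ on tuples from $W$. By Lemma 3, $Q$ is well ordered, so it misses some interval $(s,s']$ with $s'>s$. An element of $F\cap(s,s']$ with a shortest construction would lie in $Q$. Hence $F\cap(-\infty,s']=W$, contradicting the choice of $s$. ∎

## 3. The upper bound

In this section $F=\mathcal F(G,P)$, where $G$ is a finite set of monotone affine functions of arity at most $n$.

**Definition.** A real $z$ is *$k$-crowded* if, for every $y<z$, some fusion has its value and at least $k$ of its arguments in $(y,z)$. Arguments are counted by position.

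**Lemma 5.** *Let $w$ be $k$-crowded and let $y<w$. There are a fusion $v=g(x)$ and a set $I$ of $k$ positions, with $v\in(y,w)$ and $x_i\in(y,w)$ for $i\in I$, such that the following holds. If $h(t)$ is obtained from $g(x)$ by replacing each $x_i$, $i\in I$, by $t$, then*

- *(a) $h(t)<w$ for all $t<w$;*
- *(b) $h$ has slope less than $1$, and its fixed point lies in $(y,w]$.*

*Proof.* Choose fusions $v^j=g^j(x^j)$, $j\ge1$, whose values and $k$ selected arguments lie in $(y,w)$ and tend to $w$. Pass to a subsequence on which the function $g$ and the set $I$ of selected positions are constant. Since $F$ is well ordered, we may also assume that each coordinate of $x^j$ is nondecreasing in $j$. Take $v=g(x)$ to be the first fusion of this subsequence.

If $t<w$, monotonicity gives $h(t)\le v^j<w$ for large $j$. This is (a). Let $u$ be the largest of $y$ and the coordinates of $x$. Then $u<v\le h(u)$ and $u<w$.

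Since $h$ is affine, (a) gives $h(w)\le w$. Together with $h(u)>u$, this shows that $h$ has slope less than $1$ and a fixed point in $(u,w]$. ∎

Let $D_0$ be the class of nonzero limit ordinals, let $D_1=\{\omega^{\omega^\alpha}:\alpha\ge1\}$, and let $D_k=V_{k-1}$ for $k\ge2$. These classes decrease with $k$, and
$$\lambda\in D_{k+1}\quad\Longrightarrow\quad \operatorname{ot}(D_k\cap\lambda)=\lambda. \tag{1}$$
For $k\ge2$ this is (O2). For $k=0$ and $k=1$, embed $\lambda$ into $D_k\cap\lambda$ by $\beta\mapsto\omega\cdot(1+\beta)$ and $\beta\mapsto\omega^{\omega^{1+\beta}}$ respectively.

For a limit ordinal $\lambda<\operatorname{ot}F$, let $s_\lambda\in\mathbb R$ be the supremum of the first $\lambda$ elements of $F$. Thus $F\cap(-\infty,s_\lambda)$ has type $\lambda$.

**Proposition 6.** *If $\lambda\in D_k$ and $\lambda<\operatorname{ot}F$, then $s_\lambda$ is $k$-crowded.*

*Proof.* Induct on $k$. Every interval $(y,s_\lambda)$ contains infinitely many elements of $F$, hence one outside $P$. This settles $k=0$.

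Let $\lambda\in D_{k+1}$, and suppose that $y<s_\lambda$ witnesses that $s_\lambda$ is not $(k+1)$-crowded. The set $W=F\cap(-\infty,y]$ has type less than $\lambda$. Let $A$ be the set of all numbers
$$\frac{a_0+\sum_{i\notin I}a_ix_i}{1-\sum_{i\in I}a_i}\qquad(x_i\in W),$$
where $a_0,\dots,a_m$ are the coefficients of a member of $G$, the sums run over positions $1\le i\le m$, and $I$ is a set of positions with $\sum_{i\in I}a_i<1$. This is a finite union of monotone images of powers of $W$. By Lemma 3 and (O3), $A$ is well ordered and $\operatorname{ot}A<\lambda$.

By (1) and (O1), the points $s_\mu$ with $\mu\in D_k$ and $\operatorname{ot}W<\mu<\lambda$ form an increasing sequence $(w_\alpha)_{\alpha<\lambda}$ in $(y,s_\lambda)$. They are $k$-crowded by induction.

Apply Lemma 5 to the pair $w_\alpha<w_{\alpha+1}$. The resulting fusion has its value and $k$ selected arguments in $(y,s_\lambda)$. By the choice of $y$, all its other arguments lie in $W$. The fixed point in (b) therefore belongs to $A$.

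So $A$ meets each of the disjoint intervals $(w_\alpha,w_{\alpha+1}]$, $\alpha<\lambda$. This gives $\operatorname{ot}A\ge\lambda$, a contradiction. ∎

**Proof of Theorem 2 and of the upper bound in Theorem 1.** Suppose that $\operatorname{ot}F>\Lambda=\varphi_{n-1}(0)$. Since $\Lambda\in D_n$, the point $s_\Lambda$ is $n$-crowded. By Lemma 5, there is an $n$-ary $g\in G$ for which $h(t)=g(t,\dots,t)$ has slope less than $1$. This is false for $G=\{g_1,\dots,g_n\}$, so
$$\operatorname{ot}\mathcal F_{\le n}\le\varphi_{n-1}(0). \tag{2}$$

In the setting of Theorem 2, we obtain $\sigma<1$. The fixed point $c$ of $h$ lies in $(y,s_\Lambda]$ for every $y<s_\Lambda$, so $c=s_\Lambda$. A fusion with largest argument $u$ and value $v$ satisfies $u<v\le h(u)$. Hence $u<c$, and then $v<c$ by Lemma 5(a).

Thus the nonempty set $F\cap[c,\infty)$ is contained in $P$. Also $\min P=\min F<c$. This is (ii). ∎

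## 4. The lower bound

Write $M=M_n$ and $S(x)=x+M(x)$. The *depth* of $x$ is the height of the recursion tree of $M(x)$. It is $0$ for $x<0$, and we take it to be infinite if $M(x)$ does not terminate.

**Lemma 7.** *Let $x$ have finite depth $d$. Then $x<S(x)\in\mathcal F_n$, and every $y\in[x,S(x))$ has depth at most $d$ and satisfies $S(y)=S(x)$. If $x\ge0$, then also*
$$t_0(x)\ge t_1(x)\ge\dots\ge t_n(x)>0, \tag{3}$$
$$t_i(x+\delta)=t_i(x)-i\delta\qquad\text{whenever }\delta\ge0\text{ and }i\delta<t_i(x). \tag{4}$$

*Proof.* Induct on $d$. For $x<0$ the claims hold because $S=0$ on $[x,0)$.

Let $x\ge0$. The $i$-th recursive call is made at $u_i=x-t_{i-1}(x)$, which has depth less than $d$. By induction $t_i(x)>0$, and
$$z_i:=S(u_i)=x-t_{i-1}(x)+t_i(x)\in\mathcal F_n.$$
Also by induction, every point of $[u_i,z_i)$ has depth less than $d$, so $x$ is not in this interval. Since $u_i<x$, we get $z_i\le x$, which is (3). Telescoping gives
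$$g_n(z_1,\dots,z_n)=x+t_n(x)/n=S(x)>x\ge\max_iz_i, \tag{5}$$
so $S(x)\in\mathcal F_n$.

We prove (4) by induction on $i$, the case $i=0$ being trivial. If $i\delta<t_i(x)$, then $(i-1)\delta<t_{i-1}(x)$ by (3). So the $i$-th call from $x+\delta$ is made at
$$x+\delta-t_{i-1}(x+\delta)=u_i+i\delta\in[u_i,z_i).$$
This call has depth less than $d$ and returns $z_i-u_i-i\delta=t_i(x)-i\delta$. This proves (4). Taking $i=n$ gives the claims about $y\in[x,S(x))$. ∎

**Termination.** Suppose that some input has infinite depth, and let $x\ge0$ be the infimum of such inputs. All smaller inputs give positive outputs. Hence the $n$ successive calls from $x$ are made below $x$, and $x$ has finite depth. By Lemma 7, so does every point of $[x,S(x))$, a contradiction.

Put $E=\mathcal F'_n=S(\mathbb R)$. It is contained in $\mathcal F_n$, so it is well ordered, with least element $0$. For $x\ge0$ define
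$$S_0(x)=+\infty,\qquad S_i(x)=x+t_i(x)/i\quad(1\le i\le n).$$
By (3),
$$x<S(x)=S_n(x)<S_{n-1}(x)<\dots<S_0(x). \tag{6}$$
By (4), $S_i$ is constant on $[x,S_i(x))$. It follows that
$$S_i(x)\text{ is the least value of }S_i\text{ that exceeds }x. \tag{7}$$
Indeed, suppose $S_i(y)>x$. If $y\ge S_i(x)$, then $S_i(y)>S_i(x)$. Otherwise $[x,S_i(x))$ and $[y,S_i(y))$ intersect, so $S_i(y)=S_i(x)$. The same argument shows that $S(x)=\min(E\cap(x,\infty))$ for every real $x$.

**Lemma 8** (self-similarity). *Let $0\le i<n$, $a\ge0$, $b=S_i(a)$ and $a'=a-t_i(a)$. Then $B=S_{i+1}([a,b))$ is a cofinal subset of $(a,b)$, and it is order-isomorphic to $E\cap(a',b)$.*

*Proof.* For $x\in[a,b)$ we have $x<S_{i+1}(x)<S_i(x)=b$. This gives the first claim.

On $[a,b)$ put $L(x)=x-t_i(x)$. If $i\ge1$ then $t_i(x)=i(b-x)$, and if $i=0$ then $t_i(x)=1$ and $b=\infty$. In both cases $L$ is an affine bijection $[a,b)\to[a',b)$ of slope $i+1$. Hence
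$$L(S_{i+1}(x))=L(x)+t_{i+1}(x)=L(x)+M(L(x))=S(L(x)).$$
So $L(B)=S([a',b))$, and this set is contained in $E\cap(a',b)$.

Conversely, suppose $S(y)\in(a',b)$. Then $y<b$, and if $y<a'$ then $S(y)=S(a')$. In either case $S(y)\in S([a',b))$. Thus $L(B)=E\cap(a',b)$. ∎

For $x\le+\infty$, let $o(x)=\operatorname{ot}(E\cap(-\infty,x))$.

**Proposition 9.** *If $0\le i<n$ and $a\ge0$, then $o(S_i(a))\in V_{n-1-i}$.*

*Proof.* Put $b=S_i(a)$ and $\lambda=o(b)>0$. We use downward induction on $i$.

*The case $i=n-1$.* For $x<b$ let $\tau(x)=\operatorname{ot}(E\cap(x,b))$. This function is nonincreasing, and it equals $\lambda$ for $x<0$. We show that it is locally constant.

Let $0\le x<b$, and put $x'=x-t_{n-1}(x)<x$ and $b'=S_{n-1}(x)$. By (6) and (7), $S(x)<b'\le b$. Since $S_n=S$, Lemma 8 applied at $x$ embeds $E\cap(x',b')$ into its subset $E\cap(x,b')$. So these two sets have the same type. Appending $E\cap[b',b)$ to both gives $\tau(x')=\tau(x)$. Moreover, $E$ has no point in $(x,S(x))$. Hence $\tau$ is constant on the neighbourhood $(x',S(x))$ of $x$.

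Since $(-\infty,b)$ is connected, $\tau$ is identically $\lambda$. Thus every nonempty final segment of $E\cap(-\infty,b)$ has type $\lambda$, and $\lambda\in V_0$ by (O1).

*The case $i<n-1$.* Put $k=n-2-i$ and $B=S_{i+1}([a,b))$. By induction, $o$ maps $B$ into $V_k$. It is strictly increasing on $B$: if $x<y$ lie in $B$, then (6) and (7) give
$$x<S(x)<S_{i+1}(x)\le y,$$
so a point of $E$ lies between them.

Since $B$ is cofinal in $(a,b)$, we have $\lambda=\sup o(B)$, and the supremum is not attained. Hence $\lambda$ is a limit ordinal in $V_k\subseteq V_0$, and $o(B)\subseteq V_k\cap\lambda$.

By Lemma 8, $B$ is isomorphic to a nonempty final segment of $E\cap(-\infty,b)$. So $B$ has type $\lambda$ by (O1). Therefore $V_k\cap\lambda$ has type $\lambda$, and $\lambda\in V_{k+1}$ by (O2). ∎

**Proof of Theorem 1.** Termination and $\mathcal F_n'\subseteq\mathcal F_n$ were shown above, and $\mathcal F_n\subseteq\mathcal F_{\le n}$ by definition. Proposition 9 with $i=0$ gives $\operatorname{ot}\mathcal F_n'=o(+\infty)\in V_{n-1}$. Together with (2), this yields
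$$\varphi_{n-1}(0)\le\operatorname{ot}\mathcal F'_n\le\operatorname{ot}\mathcal F_n\le\operatorname{ot}\mathcal F_{\le n}\le\varphi_{n-1}(0).\qquad∎$$

## 5. Two complements

### Case (ii) of Theorem 2 occurs for every $n$

Take
$$g(x_1,\dots,x_n)=\frac{x_1+\dots+x_n+1}{n+1}=g_{n+1}(0,x_1,\dots,x_n),\qquad P=\{0,1\},$$
and let $F=\mathcal F(\{g\},P)$. Apply Section 4 with $n+1$ in place of $n$.

For $0\le x<1$, the fusion (5) has $z_1=S(x-1)=0$, so it is an application of $g$. Its other arguments are values of $S$ at points below $1$ of smaller depth. By induction on depth, $S(x)\in F$ for all $x<1$. Hence $\mathcal F'_{n+1}\cap(-\infty,1)\subseteq F$.

Since $S_1(0)=1$, Proposition 9 shows that the type of $\mathcal F'_{n+1}\cap(-\infty,1)$ lies in $V_{n-1}$. As $1\in F$, alternative (i) fails. Here $c=1$, so Theorem 2 gives
$$\operatorname{ot}F=\varphi_{n-1}(0)+1.$$

### Tame functions

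Let $g:\mathbb R^n\to\mathbb R$ be monotone, let $I\subsetneq\{1,\dots,n\}$, and let $W\subseteq\mathbb R$. Consider the functions $h(t)$ obtained from $g$ by putting $t$ in the positions $I$ and elements of $W$ elsewhere. Let $A_I(W)$ be the set of limits of the orbits $u,h(u),h(h(u)),\dots$ with $h(u)>u$.

In [1], $g$ is called *tame* if there is an integer $r$ such that, for every $I$ and every well-ordered $W$, each well-ordered subset of $A_I(W)$ has type less than $\varphi_0^{\,r}(\operatorname{ot}W+1)$. The exponent denotes iteration. Theorem 5.1 of [1] states that $F=\mathcal F(\{g\},\{0\})$ has type at most $\varphi_{n-1}(0)$ when $g$ is tame. Section 3 proves this too, with three changes.

1. Only the last paragraph of the proof of Lemma 5 uses that $h$ is affine. In general, (a) and $h(u)>u$ show that the orbit of $u$ converges to a point of $(y,w]$. Use this limit in place of the fixed point.

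2. In the induction step of Proposition 6, for $k<n$, take $A=\bigcup_{|I|=k}A_I(W)$. Every well-ordered subset of $A$ has type less than $\lambda$. For $k=0$ this holds because $A=g(W^n)$. For $k\ge1$ it follows from tameness and the union bound, because $\omega^\lambda=\lambda$. Choosing one point of $A$ in each $(w_\alpha,w_{\alpha+1}]$ gives the same contradiction.

3. If $\operatorname{ot}F>\Lambda=\varphi_{n-1}(0)$, then Lemma 5(a) gives $g(t,\dots,t)<s_\Lambda$ for all $t<s_\Lambda$. Since $0<s_\Lambda$, monotonicity forces $F\subseteq(-\infty,s_\Lambda)$. Then $\operatorname{ot}F=\Lambda$, a contradiction.
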